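\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of the free interface estimates]
{A short proof of the free interface estimates for entire vector
minimizers with subquadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u:\R^n\to\R^m$ be a bounded nonconstant entire minimizer of an
Allen--Cahn energy whose potential vanishes to order $\alpha\in(0,2)$ at
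finitely many wells, and let $I_0$ be the set where $u$ is not a well.
Alikakos, Geng and Zarnescu proved that for large $r$
\[
\cL^n(I_0\cap B_r)\le cr^{n-1},\qquad
\cH^{n-1}(\partial^*I_0\cap B_r)\ge c_1r^{n-1},
\]
and that $\cH^{n-1}(\partial^*I_0\cap B_r)\le c_2r^{n-1}$ when $\alpha=1$.
We give a short, self-contained proof. The first two estimates come from
one cut-off competitor and use neither the equation nor any regularity of
$u$. The third comes from comparing $u$ with its translates.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This paper is concerned with the Allen--Cahn system
\begin{equation}\label{system}
\Delta u-W_u(u)=0,\qquad u:\R^n\to\R^m,\quad n,m\ge1,
\end{equation}
where the potential $W\ge0$ has finitely many zeros, the wells, one for each
pure phase. The associated energy is
\[
J_D(u)=\int_D e(u)\,dx,\qquad e(u):=\tfrac12|\nabla u|^2+W(u).
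\]
A map $u\in W^{1,2}_{loc}(\R^n,\R^m)\cap L^\infty(\R^n,\R^m)$ is a
\emph{bounded entire minimizer} if $J_D(u)\le J_D(u+\varphi)$ for every
bounded open Lipschitz set $D$ and every
$\varphi\in W^{1,2}_0(D,\R^m)\cap L^\infty(D,\R^m)$.

From far away, such a map should look like a partition of $\R^n$ into phases
separated by a thin layer. For $m=1$ the density estimates of Caffarelli and
C\'ordoba \cite{CC} make this picture quantitative. For $m\ge2$, where three
or more phases may meet at a junction, these estimates were established by
Alikakos and Fusco \cite{AF}; see also the monograph \cite{AFS}.

We work with subquadratic potentials. Fix $\alpha\in(0,2)$ and assume:
\begin{enumerate}
\itemsep0.4em
\item[H1.] $W:\R^m\to[0,\infty)$ is continuous, its zero set is
$A=\{a_1,\dots,a_N\}$ with $N\ge2$, and $W$ is $C^2$ away from $A$.
\item[H2.] Let $d_0:=\frac12\min_{i\ne j}|a_i-a_j|$. On each ball
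$\{|p-a_i|<d_0\}$ we have $W(p)=|p-a_i|^\alpha g_i(p)$, where $g_i$ is $C^2$
and bounded below by a positive constant.
\end{enumerate}
For these potentials minimizers attain the wells on open sets (see
\cite{AGaZ,Sm}), so the transition layer has a sharp edge.

\begin{definition}
The \emph{diffuse interface} of $u$ is $I_0:=\{x\in\R^n:u(x)\notin A\}$, and
$\partial I_0$ is the \emph{free boundary}. For $a\in A$ we put
$Z_a:=\{x\in\R^n:u(x)=a\}$.
\end{definition}

The following is the main theorem of Alikakos, Geng and Zarnescu
\cite{AGeZ}. Our purpose is to give it a simpler proof. We write $B_r(x)$
for an open ball in $\R^n$, $B_r=B_r(0)$, and $\partial^*$ for the reduced
boundary.

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$, assume H1 and H2, and let $u$ be a bounded entire
minimizer with $u\not\equiv a_i$ for every $i$. There are positive constants
$r_0,c,c_1,c_2$ such that, for all $r\ge r_0$,
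\begin{align}
\cL^n(I_0\cap B_r)&\le c\,r^{n-1},\label{volume}\\
\cH^{n-1}(\partial^*I_0\cap B_r)&\ge c_1r^{n-1},\label{lower}
\end{align}
and, in the case $\alpha=1$,
\begin{equation}\label{upper}
\cH^{n-1}(\partial^*I_0\cap B_r)\le c_2r^{n-1}.
\end{equation}
The constants $c,c_1,c_2$ depend only on $n$, $m$, $W$ and an upper bound
for $\|u\|_{L^\infty}$.
\end{theorem}

\begin{remark}\label{convention}
The perimeter of a measurable set $E$ in a ball $B$ is
\[
P(E;B):=\sup\Big\{\int_E\dv X\,dx:\ X\in C^1_c(B,\R^n),\ |X|\le1\Big\}.
\]
The reduced boundary is defined in $B$ when $E$ has locally finite perimeter
there, and then $\cH^{n-1}(\partial^*E\cap B)=P(E;B)$ by De Giorgi's theorem
\cite[Chapter 5]{EG}. Otherwise the left side is read as $P(E;B)=+\infty$.
This is also the sense of \eqref{lower} in \cite{AGeZ}, where it is deduced
from the relative isoperimetric inequality. As in that paper, finiteness of
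the perimeter is proved here only for $\alpha=1$.
\end{remark}

The proof of \eqref{volume} and \eqref{lower} in \cite{AGeZ} rests on
$C^{1,\beta}$ regularity, a nondegeneracy lemma, the energy bound of
\cite{AGaZ}, the density estimate of \cite{AF,AFS}, and a division of space
into five classes of cubes. For \eqref{upper} it adds a Weiss monotonicity
formula, quadratic growth at the free boundary in the manner of \cite{ASUW},
a further compactness argument and a covering. We assume none of these
results. Apart from elementary properties of Sobolev functions, we use only
the following textbook facts (see \cite[Chapters 4 and 5]{EG} and
\cite[Chapter 9]{GT}).
\begin{enumerate}
\itemsep0.3em
\item[(i)] $\|f\|_{L^{n/(n-1)}}\le C\|\nabla f\|_{L^1}$ for compactly
supported $f\in W^{1,1}(\R^n)$, with exponent $\infty$ if $n=1$.
\item[(ii)] $\int_{B_r}|f-\bar f|^2\le Cr^2\int_{B_r}|\nabla f|^2$, where
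$\bar f$ is the mean of $f$ on $B_r$.
\item[(iii)] $\min\{\cL^n(B_r\cap E),\cL^n(B_r\setminus E)\}\le CrP(E;B_r)$
for measurable $E$.
\item[(iv)] The gradient of a Sobolev function vanishes a.e.\ on each level
set.
\item[(v)] If $f\in W^{1,2}_{loc}$ and $\Delta f\in L^\infty$, then
$f\in W^{2,q}_{loc}$ for all $q<\infty$.
\end{enumerate}

Several of the ideas below are classical. Deriving volume growth from the
Sobolev inequality and a difference inequality is the scheme of \cite{CC},
and the square of a truncated modulus is used for this in \cite{AF}; versions
for quasiminimizers are in \cite{FV,DFV}. Cut-off competitors and iteration
over shrinking annuli belong to De Giorgi's method (see \cite{GG}), and
D\'iaz and V\'eron \cite{DV} used energy estimates to show that solutions
vanish locally. The $BV$ bound for the Laplacian in the obstacle problem is
due to Brezis and Kinderlehrer \cite{BK}. We adapt it to our system through
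difference quotients and Kato's inequality \cite{K}. The convexity of
$|p|$, which drives that argument, is also exploited in
\cite[Section 5]{AGeZ}.

There are two simplifications. First, in Section \ref{sec:growth} a single
competitor bounds the energy in a ball by the increment of
$V(r)=\int_{B_r}\min\{|u-a|,\theta\}^2\,dx$, where $\theta$ is a small
constant. The resulting inequality for $V$ replaces both the nondegeneracy
lemma and the density estimate, and it gives \eqref{volume} and
\eqref{lower} in Section \ref{sec:volume}. Second, for $\alpha=1$ the
nonlinearity jumps at each well. In Section \ref{sec:upper} we read
\eqref{upper} directly from this jump, with no local analysis of the free
boundary.

\section{An energy inequality and a growth estimate}\label{sec:growth}

Throughout, $u$ is a bounded entire minimizer and $K\subset\R^m$ is a closed
ball, centered at the origin, that contains $A$ and the values of $u$. The
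letters $c,C$ denote positive constants depending only on $n,m,W,K$, which
may change from line to line. Until Section \ref{sec:upper}, $u$ is only
treated as a Sobolev map defined almost everywhere.

By H2 we can fix $\theta\in(0,d_0)$ such that, for $0<|p-a_i|\le\theta$,
\[
(p-a_i)\cdot W_u(p)=|p-a_i|^\alpha\big(\alpha g_i(p)+(p-a_i)\cdot
Dg_i(p)\big)\ge0 .
\]
For $a\in A$, $p\in K$ and $0\le t\le1$ we then have
\begin{gather}
W(a+t(p-a))\le W(p)+C\min\{|p-a|,\theta\}^2,\label{W1}\\
W(p)\ge c\,\dist(p,A)^\alpha,\qquad W(p)\ge c\,\dist(p,A)^2.\label{W2}
\end{gather}
Indeed, if $|p-a|\le\theta$ then \eqref{W1} follows from the radial
monotonicity above, and otherwise it follows from the boundedness of $W$ on
$K$. The bounds \eqref{W2} follow from H2 near $A$, and from H1 and
compactness on the rest of $K$.

Fix $a\in A$ and $x_0\in\R^n$, and define
\[
\rho:=\min\{|u-a|,\theta\},\qquad V(r):=\int_{B_r(x_0)}\rho^2\,dx .
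\]
Note that $|u-a|\le C\rho$, and that $\rho=\dist(u,A)$ on $\{\rho<\theta\}$.
In the proofs of this section we take $x_0=0$.

\begin{lemma}\label{lem:energy}
For $s>0$ and $0<h\le1$,
\begin{equation}\label{cacc}
J_{B_s(x_0)}(u)\le Ch^{-2}\big(V(s+h)-V(s)\big).
\end{equation}
In particular,
\begin{equation}\label{basic}
J_{B_r(x_0)}(u)\le Cr^{n-1}\qquad\text{for all }r\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\eta\le1$ be Lipschitz, with $\eta=1$ on $B_s$, $\eta=0$ outside
$B_{s+h}$ and $|\nabla\eta|\le1/h$. Put $v:=a+(1-\eta^2)(u-a)$. Since
$(1-\eta^2)+\eta^2=1$, the Cauchy--Schwarz inequality gives
\begin{align*}
|\nabla v|^2&\le\big((1-\eta^2)|\nabla u|+2\eta|u-a||\nabla\eta|\big)^2\\
&\le(1-\eta^2)|\nabla u|^2+4|u-a|^2|\nabla\eta|^2 .
\end{align*}
Together with \eqref{W1}, this shows that $e(v)\le e(u)+Ch^{-2}\rho^2$ on
$B_{s+h}\setminus B_s$, while $e(v)=0$ on $B_s$. By minimality,
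\[
J_{B_{s+h}}(u)\le J_{B_{s+h}}(v)\le J_{B_{s+h}\setminus B_s}(u)
+Ch^{-2}\big(V(s+h)-V(s)\big),
\]
which is \eqref{cacc}. For \eqref{basic}, take $s=r$ and $h=1$, and use
$\rho\le\theta$.
\end{proof}

The Sobolev inequality now turns \eqref{cacc} into an inequality for $V$
alone.

\begin{lemma}\label{lem:increment}
Let $\delta:=\frac{2-\alpha}{4n}\in(0,\frac1{2n})$. If $V(s)>0$ and
$0<h\le1$, then
\begin{equation}\label{increment}
V(s+h)-V(s)\ge ch^2\min\big\{V(s)^{1-\delta},\,V(s)^{1-\frac1n}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $Q:=h^{-2}(V(s+h)-V(s))$. Lemma \ref{lem:energy}, applied with radius
$s+h/2$ and width $h/2$, gives $J_{B_{s+h/2}}(u)\le CQ$. By (iv) and
\eqref{W2},
\[
|\nabla(\rho^2)|\le(|\nabla u|^2+\rho^2)\chi_{\{\rho<\theta\}}\le Ce(u).
\]
Let $0\le\zeta\le1$ be Lipschitz, with $\zeta=1$ on $B_s$, $\zeta=0$ outside
$B_{s+h/2}$ and $|\nabla\zeta|\le2/h$. Applying (i) to $\zeta\rho^2$, we get
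\begin{equation}\label{sobolev}
\|\rho^2\|_{L^{n/(n-1)}(B_s)}\le CJ_{B_{s+h/2}}(u)
+\frac Ch\big(V(s+h)-V(s)\big)\le CQ .
\end{equation}

Let $0<\lambda\le\theta$. On $\{\rho<\lambda\}$ we have
$\rho^2\le C\lambda^{2-\alpha}W(u)$, by \eqref{W2}. The set
$B_s\cap\{\rho\ge\lambda\}$ has measure at most $V(s)/\lambda^2$, and there
we use H\"older's inequality and \eqref{sobolev}. Adding the two
contributions,
\[
V(s)\le C\Big(\lambda^{2-\alpha}+\big(V(s)/\lambda^2\big)^{1/n}\Big)Q .
\]
If $V(s)\le1$, the choice $\lambda=\theta V(s)^{1/4}$ gives
$V(s)\le CV(s)^\delta Q$. If $V(s)\ge1$, the choice $\lambda=\theta$ gives
$V(s)\le CV(s)^{1/n}Q$. In both cases \eqref{increment} follows.
\end{proof}

\begin{proposition}[Growth estimate]\label{prop:growth}
If $V(1)>0$, then $V(r)\ge cr^n$ for all $r\ge2$. The constant $c$ does not
depend on the value of $V(1)$.
\end{proposition}

\begin{proof}
We first show that $V(2)\ge\varepsilon$, where
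$\varepsilon=\varepsilon(n,m,W,K)>0$. For $1\le s\le2$ we have
$0<V(s)\le C$, so the minimum in \eqref{increment} is at least
$cV(s)^{1-\delta}$. Put $v_k:=V(1+2^{-k})$. Taking $h=2^{-k-1}$ and $s=1+h$
gives
\[
v_k\ge c\,4^{-k}v_{k+1}^{1-\delta},\qquad k\ge0 .
\]
Take logarithms and iterate. Since $v_j\ge V(1)$, for every $j\ge1$
\[
\log V(2)\ge\sum_{k=0}^{j-1}(1-\delta)^k\log(c\,4^{-k})
+(1-\delta)^j\log V(1).
\]
As $j\to\infty$, the last term tends to $0$ and the series converges. Its
sum defines $\log\varepsilon$.

For $s\ge2$ we now have $V(s)\ge\varepsilon$, so the minimum in
\eqref{increment} is at least $cV(s)^{1-1/n}$. With $h=1$, the numbers
$y_k:=V(k)^{1/n}$, $k\ge2$, therefore satisfy
\[
y_{k+1}^n\ge y_k^n+c\,y_k^{n-1},\qquad y_k\ge\varepsilon^{1/n}.
\]
With this $c$, set $\tau:=\min\{\varepsilon^{1/n},\,c/(n2^{n-1})\}$. Then
\[
(y_k+\tau)^n\le y_k^n+n\tau(2y_k)^{n-1}\le y_{k+1}^n .
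\]
Hence $y_k\ge(k-1)\tau$. As $V$ is nondecreasing, $V(r)\ge(\tau r/3)^n$ for
all $r\ge2$.
\end{proof}

\section{Estimate of $\cL^n(I_0)$ and lower bound for the free boundary}
\label{sec:volume}

We use Proposition \ref{prop:growth} twice: with $r=2$ to prove
\eqref{volume}, and with $r$ large to prove \eqref{lower}.

\begin{theorem}[First part of Theorem \ref{main}]\label{thm:volume}
For all $r\ge1$ we have $\cL^n(I_0\cap B_r)\le Cr^{n-1}$.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{local}
\cL^n(I_0\cap B_1(x))\le CJ_{B_2(x)}(u)\qquad\text{for every }x\in\R^n .
\end{equation}
We may assume that the left side is positive. Let $\bar u$ be the mean of
$u$ on $B_2(x)$, and let $a$ be a well closest to $\bar u$. Then
\[
|u-a|\le|u-\bar u|+\dist(\bar u,A)\le2|u-\bar u|+\dist(u,A).
\]
Since $u\ne a$ on $I_0$, Proposition \ref{prop:growth} applies with this
well and $x_0=x$. Combining it with (ii) and \eqref{W2}, we find
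\[
c\le\int_{B_2(x)}|u-a|^2\le CJ_{B_2(x)}(u).
\]
The left side of \eqref{local} is at most $\cL^n(B_1)$, so the claim
follows.

Now integrate \eqref{local} over $x\in B_{r+1}$. By Fubini's theorem and
\eqref{basic},
\[
\cL^n(B_1)\,\cL^n(I_0\cap B_r)\le C\cL^n(B_2)\,J_{B_{r+3}}(u)\le Cr^{n-1}.
\qedhere
\]
\end{proof}

\begin{theorem}[Second part of Theorem \ref{main}]\label{thm:lower}
If $u\not\equiv a_i$ for every $i$, there is $r_0>0$ such that
$P(I_0;B_r)\ge cr^{n-1}$ for all $r\ge r_0$.
\end{theorem}

\begin{proof}
If $I_0$ were a null set, (iv) would give $\nabla u=0$ a.e., and $u$ would
be identically equal to a well. So we can fix $x_0$ with
$\cL^n(I_0\cap B_1(x_0))>0$. For $r\ge\max\{4,2|x_0|\}$ we have
$B_{r/2}(x_0)\subset B_r$, and Proposition \ref{prop:growth} gives, for
\emph{every} $a\in A$,
\[
\cL^n(B_r\setminus Z_a)\ge\theta^{-2}V(r/2)\ge cr^n .
\]
By Theorem \ref{thm:volume}, $I_0$ fills at most half of $B_r$ once $r$ is
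large. Hence $\cL^n(B_r\cap Z_a)\ge\cL^n(B_r)/(2N)$ for \emph{some}
$a\in A$, which may depend on $r$. For this well, (iii) yields
$P(Z_a;B_r)\ge cr^{n-1}$.

It remains to check that $P(Z_a;B_r)\le P(I_0;B_r)$. Choose
$\psi\in C_c^\infty(\R^m,[0,1])$ equal to $1$ near $a$ and to $0$ near the
other wells. Given $X\in C^1_c(B_r,\R^n)$ with $|X|\le1$, put $Y:=\psi(u)X$.
This is a $W^{1,2}$ field with compact support in $B_r$ and $|Y|\le1$.
Since $D\psi=0$ on $A$, we have $\dv Y=\chi_{Z_a}\dv X$ a.e.\ outside $I_0$.
Therefore
\[
\int_{Z_a}\dv X\,dx=\int_{\R^n\setminus I_0}\dv Y\,dx
=-\int_{I_0}\dv Y\,dx\le P(I_0;B_r),
\]
where the last step follows by mollifying $-Y$. Taking the supremum over $X$
finishes the proof.
\end{proof}

\section{Upper bound for the free boundary in the case $\alpha=1$}
\label{sec:upper}

In this section $\alpha=1$. Define $F:\R^m\to\R^m$ by $F=W_u$ on
$\R^m\setminus A$ and $F=0$ on $A$.

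\begin{lemma}\label{lem:equation}
We have $u\in W^{2,2}_{loc}$ and $\Delta u=F(u)$ a.e.\ in $\R^n$.
\end{lemma}

\begin{proof}
The potential $W$ is locally Lipschitz. Comparing $u$ with $u\pm t\varphi$,
where $\varphi\in C_c^\infty(\R^n,\R^m)$, and letting $t\to0$, we get
$|\int\nabla u\cdot\nabla\varphi|\le C\int|\varphi|$. Thus
$\Delta u\in L^\infty$. By (v), $u\in W^{2,q}_{loc}$ for all $q<\infty$, so
we may take $u$ continuous and $I_0$ open. Variations supported in $I_0$
give $\Delta u=W_u(u)$ there. On each $Z_a$, applying (iv) to $u$ and then
to $\nabla u$ gives $\Delta u=0$ a.e.
\end{proof}

The next lemma says that $F$ is monotone up to a Lipschitz error, with a
definite gain at the wells.

\begin{lemma}\label{lem:monotone}
For all $p,q\in K$,
\begin{equation}\label{monotone}
(F(p)-F(q))\cdot(p-q)\ge c\,|p-q|\,|\chi_A(p)-\chi_A(q)|-C|p-q|^2 .
\end{equation}
\end{lemma}

\begin{proof}
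Let $\sigma(\xi):=\xi/|\xi|$ for $\xi\ne0$ and $\sigma(0):=0$. Define $L$ by
\[
F(p)=\sum_{i=1}^Ng_i(a_i)\,\sigma(p-a_i)+L(p).
\]
The map $L$ is $C^1$ away from $A$. Near $a_i$, the point $a_i$ included,
H2 gives
\[
F(p)-g_i(a_i)\sigma(p-a_i)
=\big(g_i(p)-g_i(a_i)\big)\sigma(p-a_i)+|p-a_i|\,Dg_i(p).
\]
The right side is continuous at $a_i$ and has bounded derivative in a
punctured neighborhood of $a_i$. The terms $\sigma(p-a_j)$, $j\ne i$, are
smooth there. Hence $L$ is Lipschitz on $K$, and it contributes at least
$-C|p-q|^2$ to the left side of \eqref{monotone}.

For the remaining terms, observe that
\[
(\sigma(\xi)-\sigma(\xi'))\cdot(\xi-\xi')
=\big(|\xi|-\sigma(\xi')\cdot\xi\big)
+\big(|\xi'|-\sigma(\xi)\cdot\xi'\big)\ge0,
\]
and that this quantity equals $|\xi-\xi'|$ if $\xi=0$ or $\xi'=0$. Apply
this with $\xi=p-a_i$ and $\xi'=q-a_i$. Every term of the sum contributes a
nonnegative amount, and if $p$ or $q$ equals $a_i$, the $i$-th term
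contributes $g_i(a_i)|p-q|$. This proves \eqref{monotone}.
\end{proof}

\begin{theorem}[Third part of Theorem \ref{main}]\label{thm:upper}
If $\alpha=1$, then $P(I_0;B_r)\le Cr^{n-1}$ for all $r\ge1$.
\end{theorem}

\begin{proof}
Fix $z\in\R^n$ with $|z|\le1$, and for $\varepsilon>0$ put
\[
w:=u(\cdot+z)-u,\qquad f:=|\chi_{I_0}(\cdot+z)-\chi_{I_0}|,\qquad
w_\varepsilon:=\sqrt{|w|^2+\varepsilon^2}.
\]
By Lemma \ref{lem:equation}, $w\in W^{2,2}_{loc}$ and
$\Delta w=F(u(\cdot+z))-F(u)$. The chain rule and Lemma \ref{lem:monotone}
give, almost everywhere,
\[
\Delta w_\varepsilon
=\frac{w\cdot\Delta w}{w_\varepsilon}+\frac{|\nabla w|^2}{w_\varepsilon}
-\frac{\sum_k(w\cdot\partial_kw)^2}{w_\varepsilon^3}
\ge\frac{w\cdot\Delta w}{w_\varepsilon}
\ge c\,\frac{|w|}{w_\varepsilon}\,f-C|w| .
\]
Take $\phi\in C_c^\infty(B_{r+1},[0,1])$ with $\phi=1$ on $B_r$ and
$|\Delta\phi|\le C$. Multiply by $\phi$, integrate by parts twice, and let
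$\varepsilon\to0$. Since $w\ne0$ wherever $f\ne0$, we obtain
\[
c\int_{B_r}f\,dx\le\int|w|\,(|\Delta\phi|+C\phi)\,dx
\le C\int_{B_{r+1}}|w|\,dx\le C|z|\int_{B_{r+2}}|\nabla u|\,dx .
\]
By (iv), $\nabla u=0$ a.e.\ outside $I_0$, so
$|\nabla u|\le e(u)+\chi_{I_0}$ a.e. Thus \eqref{basic} and Theorem
\ref{thm:volume} give
\[
\int_{B_r}|\chi_{I_0}(x+z)-\chi_{I_0}(x)|\,dx\le C|z|\,r^{n-1}.
\]
Let $e_1,\dots,e_n$ be the standard basis. For $X\in C^1_c(B_r,\R^n)$ with
$|X|\le1$, we conclude that
\[
\int_{I_0}\dv X\,dx=\lim_{t\to0}\sum_{k=1}^n\int_{B_r}
\frac{\chi_{I_0}(x)-\chi_{I_0}(x+te_k)}{t}\,X_k(x)\,dx\le Cr^{n-1}.
\qedhere
\]
\end{proof}

By Remark \ref{convention}, Theorems \ref{thm:volume}, \ref{thm:lower} and
\ref{thm:upper} are the estimates \eqref{volume}, \eqref{lower} and
\eqref{upper}, respectively. This completes the proof of Theorem \ref{main}.

\end{document}
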